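# Chatting Encoders at High Resolution: The Exact Rate–Distortion Slope of Interactive Function Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several encoders observe dependent real vectors and converse over a broadcast medium so that a sink can compute a function $g$ with mean-squared error $D$. Every transmitted bit is charged. For any number of encoders and any Lipschitz $g$ that is smooth on an open set of full measure, we show that the least rate is $(\mathbf E[\kappa(X)]+o(1))\,\frac12\log(1/D)$. Here $\kappa(x)$ is the volume exponent of the largest product sets near $x$ on which $g$ is nearly constant. The converse covers all block lengths and all numbers of rounds, and the limit is attained at block length one. For two encoders and a real-valued piecewise analytic function, $\kappa$ is the rank of the bordered mixed Hessian. Thus a root of a polynomial with shared coefficients costs as much as two real numbers whatever the degree, and an entry of the inverse of a sum of two $m\times m$ matrices costs as much as $2m$. In general the slope need not be an integer, and attaining it can require unboundedly many rounds.

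## I. Introduction

Suppose that $n$ sensors hold observations $X_1,\ldots,X_n$ and that a sink needs only the value $g(X_1,\ldots,X_n)$. Misra, Goyal, and Varshney [1] developed a high-resolution theory of quantization for this task. For scalar observations and isolated encoders, their basic designs have distortion proportional to $2^{-2R/n}$ at sum rate $R$. Equivalently, $R$ grows with *slope* $n$ as a function of $\frac12\log(1/D)$. They also let one encoder send a bit to another, which they called *chatting*, and found that this can reduce variable-rate distortion by an arbitrarily large factor.

This raises the question of the ultimate value of chatting. We allow the encoders to observe vectors, code over blocks, and converse for as long as they wish, and we determine the best possible slope.

### A. Summary of Main Contributions

The inputs that produce a given conversation form a product set, or *rectangle*. An accurate protocol must therefore end in rectangles on which $g$ is nearly constant, and it can be short only if these are large. Theorem 1 shows that, for smooth functions, this is the only first-order obstruction. Block coding cannot evade it, and a protocol of block length one meets it.

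The main difficulty is achievability. A good rectangle depends on all the observations, so no encoder knows which one to describe. We choose a good rectangle near each point in such a way that its shape varies slowly with the point. Finding a rectangle that nearly contains the observations then becomes a contractive fixed-point problem. The encoders solve it by exchanging quantized residuals, and they send only those coordinates in which the rectangle is thinner than the current uncertainty.

For two encoders and real-valued $g$, Theorem 9 gives the slope in closed form as the expected rank of
$$
\mathcal H_g=\begin{pmatrix} g_{12}& g_1\\ g_2^{\mathsf T}&0\end{pmatrix}. \tag{1}
$$
Here $g_j$ is the gradient with respect to $x_j$, and $g_{12}$ is the matrix of mixed second derivatives.

Examples show that chatting can reduce the slope by an unbounded factor, even with two encoders, and that a cubic map can have slope $20/3$. With $T$ rounds the slope is within $O(1/T)$ of the optimum. Theorem 11 shows that, for a simple ratio, no bounded number of rounds reaches it.

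### B. Related Work

Sun and Goyal [2] extended the analysis of [1] to companding quantizers that chat along a directed graph. Boyle *et al.* [3] designed interactive quantizers for extrema. These works optimize within particular architectures. Without interaction, Zamir and Berger [4] found the high-resolution limit for reproducing the sources themselves.

The Shannon theory of interactive coding includes the work of Kaspi [5], Ma and Ishwar [6], and Ma, Ishwar, and Gupta [7], whose broadcast model we use. Their characterizations involve one auxiliary variable per message or, in the limit of many messages, an extremal functional on source distributions. They do not evaluate the slope for continuous sources.

Abelson [8] studied exact computation with smooth real-valued messages and bounded their number below by the rank of $g_{12}$. Algebraic versions appear in [9], [10]. The bordered matrix (1) is used in the theory of economic mechanisms to bound the dimension of message spaces [11]. Luo and Tsitsiklis showed that Abelson's bound can be far from tight, for roots of polynomials [12] and, within a restricted class of protocols, for entries of an inverse matrix [13]. Theorem 9 shows that when bits are counted at high resolution, the rank of $g_{12}$ is always within two of the truth.

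Rectangle arguments go back to Yao [14]. For Boolean functions, finding a monochromatic rectangle can cost quadratically more than naming one [15], so Theorem 1 has no general discrete analogue.

Three of our tools are borrowed. Conditioning to make the inputs independent is due to Bar-Yossef *et al.* [16]. Quantizing a convergent iteration on shrinking grids appears in Tsitsiklis and Luo [17]. The parametrization of semialgebraic sets is due to Yomdin and Gromov, in the form proved in [18].

### C. Structure of Paper

Section II gives the model and the main theorem, which is proved in Section III. Section IV treats two encoders, Section V gives examples, and Section VI concerns the number of rounds. Section VII concludes.

## II. Interactive Functional Quantization

### A. Definitions

Encoder $j$ observes $X_j\in[0,1]^{d_j}$. Put $d=\sum_jd_j$, $\Omega=[0,1]^d$, and $X=(X_1,\ldots,X_n)$. The function of interest is $g:\Omega\to\mathbb R^k$. We write $|\cdot|$ for the maximum norm, $B(x,\cdot)$ for its open balls, and $\|\cdot\|$ for the Euclidean norm. Logarithms have base 2.

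A *protocol* of block length $N$ acts on independent copies $X(1),\ldots,X(N)$ of $X$. It is a finite binary tree. Each internal node belongs to one encoder, which selects a branch by broadcasting a bit that is a Borel function of its own $N$ observations. The leaf reached is the *transcript* $\Pi$, and it determines estimates $\hat g(1),\ldots,\hat g(N)$. In one *round*, each encoder sends a string that depends on its observations and on earlier rounds.

The rate $R_j$ is the expected number of bits sent by encoder $j$, divided by $N$. The distortion is $N^{-1}\sum_\nu\mathbf E\|g(X(\nu))-\hat g(\nu)\|^2$.

### B. Problem Statement

Fix prices $\alpha_j\in(0,1]$. Let $R(D)$ be the infimum of $\sum_j\alpha_jR_j$ over protocols of all block lengths with distortion at most $D$. Let $R^{(1)}(D)$ be the same infimum with $N=1$. We seek their growth as $D\to0$ under two assumptions.

- **IF1.** The function $g$ is Lipschitz on $\Omega$ and infinitely differentiable on an open set $U\subset(0,1)^d$ of volume one.
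- **IF2.** The source $X$ has a density $f$ that is continuous almost everywhere.

Throughout, $\varepsilon=\sqrt D$ and $L=\log(1/\varepsilon)$.

### C. The Optimal Slope

**Definition 1.** An *$\varepsilon$-rectangle* is a compact set $A=A_1\times\cdots\times A_n\subset\Omega$ of positive volume with $\operatorname{diam}g(A)\le\varepsilon$. For $\eta\in(0,1)$, let
$$
\Lambda_\eta(x,\varepsilon)=\inf\Big\{\sum_j\alpha_j\log\frac1{\operatorname{vol}A_j}\;:\;A\subset B(x,\varepsilon^\eta)\text{ is an $\varepsilon$-rectangle}\Big\}.
$$
The *rectangle exponent* of $g$ at $x$ is
$$
\kappa(x)=\lim_{\eta\to0}\ \limsup_{\varepsilon\to0}\ \Lambda_\eta(x,\varepsilon)/L. \tag{2}
$$

The outer limit exists because $\Lambda_\eta$ is nondecreasing in $\eta$. The function $\Lambda_\eta(\cdot,\varepsilon)$ is upper semicontinuous. Cubes whose side is a small multiple of $\varepsilon$ are $\varepsilon$-rectangles, so $0\le\Lambda_\eta\le dL+O(1)$ uniformly in $x$.

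**Theorem 1.** *Under IF1 and IF2,*
$$
\lim_{D\to0}\frac{R(D)}{\frac12\log(1/D)}=\lim_{D\to0}\frac{R^{(1)}(D)}{\frac12\log(1/D)}=\mathbf E[\kappa(X)].
$$
*For each $T\ge6$, slope at most $\mathbf E[\kappa(X)]+12d/(T-1)$ is attained by $T$-round protocols of block length one whose error is at most $\sqrt D$ at every point of $\Omega$.*

Some remarks:

1. The exponent $\kappa$ does not involve $f$. Dependence among the sources affects the slope only through the probabilities assigned to the values of $\kappa$.
2. The prices are arbitrary, so the theorem describes the first-order trade-off among the individual rates as well as their sum.
3. The converse also applies to private links, since broadcasting each private message changes no rate. It applies to randomized protocols by conditioning on the random seed throughout the proof.

## III. High-Resolution Analysis

### A. Preliminaries

Fix $\eta\in(0,1)$ and set
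$$
\delta=\varepsilon^{\eta/4},\qquad \Delta=\delta^4=\varepsilon^\eta,\qquad r=\lceil2/\eta\rceil,\qquad T_0=\lceil4/\eta\rceil .
$$
Given $\theta\in(0,1)$, fix a compact set $K\subset U$ with $\mathbf P(X\in K)>1-\theta$. We always take $\varepsilon$ sufficiently small. Positive constants $c,C$ and implied constants may depend on $g$, the dimensions, $\eta$, $\theta$, and $K$. They never depend on $\varepsilon$, $N$, or the protocol. In statements about a single point $x\in U$, we take $K$ to contain $x$.

On a cube of side $O(\delta^2)$ that meets $K$, let $P$ be the Taylor polynomial of $g$ of degree $r$ at the center. It is $O(1)$-Lipschitz on the cube, and there
$$
\|g-P\|=O(\delta^{2r+2})=o(\varepsilon). \tag{3}
$$

A semialgebraic set has *bounded complexity* if it is a Boolean combination of $O(1)$ polynomial inequalities of degree $O(1)$. The coefficients are unrestricted. The same term applies to a map through its graph. We use three standard facts.

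- **S1** (see [19]). A set defined by a first-order formula of bounded length in polynomials of bounded degree is semialgebraic of bounded complexity. If its fibers over a parameter set are nonempty, it has a semialgebraic section of bounded complexity. A semialgebraic map is $C^1$ off a closed set with empty interior. A univariate function of bounded complexity has $O(1)$ monotone pieces.
- **S2** (Yomdin–Gromov [18]). A compact semialgebraic set $A\subset[0,1]^m$ of bounded complexity and positive volume is the union of the images of $O(1)$ continuous maps $[0,1]^m\to A$. These maps are smooth on $(0,1)^m$, and their derivatives of order at most $r+1$ are bounded by one.
- **S3** (Wongkew [20]). If a semialgebraic subset of $[0,1]^d$ has bounded complexity and empty interior, its $\delta$-neighborhood has volume $O(\delta)$.

### B. The Converse

The first lemma turns small mean-squared error into exact rectangles.

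**Lemma 2.** *There is $M=M(\theta,r,d)$ with the following property. Let $\mu=\mu_1\times\cdots\times\mu_n$ be a probability measure on $\Omega$. Let $P$ be a polynomial map of degree at most $r$ with $\int\|P-z\|^2d\mu\le4\varepsilon^2/\theta$ for some $z\in\mathbb R^k$. Then for each $j$ there are at most $M$ disjoint Borel sets, of total $\mu_j$-measure at least $1-\theta$, such that the values of $P$ have diameter at most $\varepsilon/2$ on every product of these sets.*

*Proof:* See Appendix A. ∎

**Theorem 3.** $R(\varepsilon^2)\ge\mathbf E[\Lambda_\eta(X,\varepsilon)]-(d\eta+o(1))L$.

*Proof:* Partition $\Omega$ into dyadic cubes with side in $(\Delta/4,\Delta/2]$. Let $f_0=\inf_Sf$ on each cube $S$ that meets $K$, and let $f_0=0$ elsewhere. By IF2 and Fatou's lemma, $\int f_0\ge1-\theta$.

With conditional probability $f_0(X)/f(X)$, let $W$ be the cube containing $X$. Otherwise let $W=X$. Given $W$, the source is either uniform on a cube or constant. Generate $W$ separately for each sample. Given $W^N$, all $nN$ observations are then independent.

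For any protocol with distortion at most $\varepsilon^2$,
$$
NR_j\overset{(a)}\ge H\big(\Pi\mid W^N,\{X_i^N\}_{i\ne j}\big)\overset{(b)}\ge I(X_j^N;\Pi\mid W^N)\overset{(c)}\ge\sum_{\nu=1}^N I(X_j(\nu);\Pi\mid W^N). \tag{4}
$$
For (a), fix the other encoders' observations. The possible strings of encoder $j$ then form a prefix-free set and determine $\Pi$. Steps (b) and (c) use conditional independence across encoders and across samples, respectively.

Choose $\nu$ uniformly and abbreviate $X(\nu),W(\nu)$ to $X,W$. Let $\mu$ be the law of $X$ given $(\nu,W^N,\Pi)$. The inputs leading to a given leaf form a product set, so $\mu$ is a product measure. Let $\mathcal E$ be the event that $W$ is a cube $S=\prod_jS_j$ and $\int\|g-\hat g(\nu)\|^2d\mu\le\varepsilon^2/\theta$. Markov's inequality gives $\mathbf P(\mathcal E)\ge1-2\theta$, and (4) gives
$$
R_j\ge\mathbf E\big[\mathbf 1_{\mathcal E}\,\mathrm{KL}(\mu_j\,\|\,\mathrm{unif}(S_j))\big].
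$$

On $\mathcal E$, apply Lemma 2 to the Taylor polynomial on $S$, as (3) permits. We may take the resulting sets to lie in the $S_j$. Let $A_j$ be the one of largest volume for encoder $j$. Data processing for the partition formed by these sets and the complement of their union yields
$$
\mathrm{KL}(\mu_j\,\|\,\mathrm{unif}(S_j))\ge(1-\theta)\log\frac{\operatorname{vol}S_j}{\operatorname{vol}A_j}-\log(M+1).
$$
The set $\prod_jA_j$ lies in $B(X,\Delta)$, and by (3) the values of $g$ on it have diameter at most $\varepsilon$. Approximating the $A_j$ by compact subsets shows that $\sum_j\alpha_j\log(1/\operatorname{vol}A_j)\ge\Lambda_\eta(X,\varepsilon)$. Therefore
$$
\sum_j\alpha_jR_j\ge(1-\theta)\mathbf E[\mathbf 1_{\mathcal E}\Lambda_\eta]-d\eta L-O(1)\ge\mathbf E[\Lambda_\eta]-(d\eta+3d\theta)L-O(1).
$$
Since $\theta$ is arbitrary, the theorem follows. ∎

### C. Polynomial Boxes

We next replace arbitrary rectangles by a finite-dimensional family.

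**Definition 2.** A *box* is a tuple $\varphi=(\varphi_1,\ldots,\varphi_n)$ of polynomial maps $\varphi_j:[-1,1]^{d_j}\to\mathbb R^{d_j}$ of degree at most $r$, such that every minor $q$ of every Jacobian matrix $\varphi_j'$ satisfies $\max|q|\le2\min|q|$ on the cube. The box is *flat* for $P$ if $\|P(\varphi(u))-P(\varphi(0))\|\le\varepsilon/4$ for all $u\in[-1,1]^d$.

**Lemma 4.** *Let $P$ have degree at most $r$ and be $O(1)$-Lipschitz on $B(x,2\Delta)\subset\Omega$. Let $A=\prod_jA_j\subset B(x,\Delta)$ be compact and of positive volume, with $\operatorname{diam}P(A)\le2\varepsilon$. Then there is a flat box with image in $B(x,2\Delta)$ such that, for every $j$,*
$$
|\det\varphi_j'(0)|\ge c\,\Delta^{d_j}\operatorname{vol}A_j .
$$

*Proof:* See Appendix B. ∎

The following definition counts the directions in which a box is thick at each scale.

**Definition 3.** Let $\omega_{j,i}$ be the largest absolute value of an $i\times i$ minor of $\varphi_j'$ on the cube, with $\omega_{j,0}=1$. For $t=1,\ldots,T_0$, let $i_{j,t}$ be the least $i\in\{0,\ldots,d_j\}$ that maximizes $\omega_{j,i}\,\delta^{(t+2)(d_j-i)}$. The array $(i_{j,t})$ is the *schedule* of the box. Its *cost* is
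$$
\sum_j\alpha_j\sum_{t=1}^{T_0}(d_j-i_{j,t})\log(1/\delta).
$$

**Lemma 5.** *Let $\varphi$ be a box whose image has diameter $O(\Delta)$.*

1. *Its cost is at most $\sum_j\alpha_j\log(1/|\det\varphi_j'(0)|)$.*
2. *For each $j$ and $t$, the box determines a set $I$ of $i_{j,t}$ coordinates with the following property. If $|u|\le1/2$ and $|e|=O(\delta^{t+3})$, there is $\tilde u=u+O(\delta)$, depending continuously on $(u,e)$, such that $\varphi_j(\tilde u)-\varphi_j(u)$ agrees with $e$ on $I$ and has norm at most $2d_j|e|$.*

*Proof:* Drop the index $j$ and write $m=d_j$.

For part 1, put $F_t=\max_i\omega_i\delta^{(t+2)(m-i)}$. Using $i_t$ in the maximum that defines $F_{t-1}$ gives $F_{t-1}\ge\delta^{-(m-i_t)}F_t$. The entries of $\varphi'$ are $O(\Delta)$, so $F_0\le1$. Also $F_{T_0}\ge\omega_m\ge|\det\varphi'(0)|$. Telescoping proves the claim.

For part 2, let $i=i_t$. If $i=0$, take $\tilde u=u$. Otherwise let rows $I$ and columns $J$ give a minor attaining $\omega_i$. This minor has magnitude at least $\omega_i/2>0$ on the whole cube. Hold the coordinates outside $J$ fixed and, starting from $u$, solve for unit time
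$$
\dot u_J=(\varphi'_{I,J}(u))^{-1}e_I .
$$
The choice of $i$ implies $\omega_{i-1}/\omega_i\le\delta^{-(t+2)}$. By Cramer's rule, $|\dot u|\le2m(\omega_{i-1}/\omega_i)|e|=O(\delta)$, so the solution stays in the cube. Along it, $\dot\varphi_I=e_I$. Each nonzero entry of $\varphi'_{\cdot,J}(\varphi'_{I,J})^{-1}$ is, up to sign, an $i\times i$ minor divided by the chosen one. Hence $|\dot\varphi|\le2m|e|$. Take $\tilde u$ to be the endpoint. ∎

### D. An Asymptotically Optimal Protocol

The contraction comes from the next lemma.

**Lemma 6.** *Let $F$ be a semialgebraic map on $[0,1]^d$ of bounded complexity, with $|F|\le1$. For all $z$ outside a set of volume $O(\delta)$, the ball $B(z,\delta)$ lies in the cube and $F$ is $(d/\delta)$-Lipschitz on it.*

*Proof:* Let $Z$ consist of the boundary of the cube and the points near which $F$ is not $C^1$. By S1, each component of $F$ has variation $O(1)$ on every axis-parallel line. Each partial derivative therefore has absolute integral $O(1)$. Thus the open set $E$ of points outside $Z$ at which some partial derivative exceeds $1/\delta$ in magnitude has volume $O(\delta)$.

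Both $Z$ and $\partial E$ have bounded complexity and empty interior. Discard $E$ and the $\delta$-neighborhoods of $Z$ and $\partial E$. By S3, the discarded volume is $O(\delta)$. The ball about any remaining point misses $Z\cup E$. ∎

**Theorem 7.** *There is a protocol of block length one, with $T_0+1$ rounds and error at most $\varepsilon$ everywhere, for which*
$$
\sum_j\alpha_jR_j\le\mathbf E[\Lambda_\eta(X,\varepsilon)]+(2d\eta+o(1))L .
$$

*Proof:* Partition $\Omega$ into *large* dyadic cubes with side in $(\delta^2/2,\delta^2]$. Refine these into *small* dyadic cubes with side in $(\Delta/2,\Delta]$.

*Choice of boxes.* Let $S$ be a large cube meeting $K$, with Taylor polynomial $P$. For $p\in S$, consider the boxes $\Phi$ such that $\sup|\Phi|\le3\Delta$ and $p+\Phi$ is flat. The zero box qualifies. List the $O(1)$ possible schedules in order of cost, and choose a qualifying box $\Phi^p$ whose schedule comes earliest.

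These conditions form a first-order formula of bounded length, in which $\varepsilon$, $\delta$, $P$, and $S$ affect only the coefficients. By S1, the map $p\mapsto\Phi^p$ can be taken semialgebraic of bounded complexity.

Rescale $S$ to the unit cube. Apply Lemma 6 to the coefficients of $\Phi^p$ divided by $C\Delta$, together with a bounded numerical label for its schedule. Outside a fraction $O(\delta)$ of $S$, each point is then the center of a ball of radius $\delta^3/2$, contained in $S$, on which
$$
\sup_u|\Phi^p(u)-\Phi^{\tilde p}(u)|\le C\delta\,|p-\tilde p|. \tag{5}
$$
The schedule is constant on this ball, because its label is continuous and takes finitely many values. Call a small cube *good* if it contains such a center. Since $X$ has a density, it falls in a good cube with probability at least $1-\theta-o(1)$.

*The protocol.* In round zero the encoders announce the small cube containing the input $x$. This takes $d\eta L+O(1)$ bits. If the cube is not good, they use $O(L)$ further bits to describe $x$ finely enough for error $\varepsilon$, and stop.

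Otherwise they maintain a public point $p$, initially the center of the small cube. Encoder $j$ keeps a private parameter $u_j$, initially zero, and the residual
$$
e_j=x_j-p_j-\Phi_j^p(u_j).
$$
Round $t=1,\ldots,T_0$ begins with $|e_j|=O(\delta^{t+3})$, which holds for $t=1$. It has three steps.

1. Using Lemma 5, encoder $j$ moves $u_j$ by $O(\delta)$ so that $e_j$ vanishes in $i_{j,t}$ publicly known coordinates. The residual remains $O(\delta^{t+3})$.
2. It rounds the other coordinates of $e_j$ to multiples of $\delta^{t+4}$ and broadcasts them, using $(d_j-i_{j,t})\log(1/\delta)+O(1)$ bits. Call the rounded vector $v_j$.
3. Everyone replaces $p$ by $p+v$, where $v=(v_1,\ldots,v_n)$.

By (5), the new residual is
$$
(e_j-v_j)+\big(\Phi_j^p(u_j)-\Phi_j^{p+v}(u_j)\big)=O(\delta^{t+4}),
$$
as the next round requires. There are $O(1)$ rounds, so $u_j$ remains $O(\delta)$ and $p$ moves by $O(\delta^4)$ in total. Thus Lemma 5 and (5) apply throughout, and the schedule never changes.

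The sink outputs $P(p+\Phi^p(0))$. At the end, $x$ is within $O(\delta^{T_0+4})=o(\varepsilon)$ of the point $p+\Phi^p(u)\in S$. Flatness and (3) bound the error by $\varepsilon/4+o(\varepsilon)\le\varepsilon$.

*The rate.* Let $x$ lie in a good cube with center $p$, and let $A\subset B(x,\Delta)$ be any $\varepsilon$-rectangle. By (3), Lemma 4 supplies a flat box $\varphi$ with image in $B(x,2\Delta)$. The translate $\varphi-p$ was a candidate for $\Phi^p$. By Lemma 5, the cost of $\Phi^p$ is at most
$$
\sum_j\alpha_j\log(1/\operatorname{vol}A_j)+d\eta L+O(1).
$$
Take the infimum over $A$ and add round zero. The weighted length on input $x$ is at most $\Lambda_\eta(x,\varepsilon)+2d\eta L+O(1)$.

Inputs outside the good cubes use at most $2dL+O(1)$ bits and have probability at most $\theta+o(1)$. Letting $\theta$ tend to zero sufficiently slowly completes the proof. ∎

### E. Existence of the Slope

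**Lemma 8.** *For $x\in U$, replacing $\limsup$ by $\liminf$ in (2) does not change $\kappa(x)$.*

*Proof:* Fix a rational $\eta$ and let $P$ be the Taylor polynomial at $x$. Take a sequence $\varepsilon\to0$ and rectangles that realize $\liminf\Lambda_\eta/L$. The prices are positive, so along a subsequence each ratio $\log(1/\operatorname{vol}A_j)/L$ converges to a finite limit $a_j$.

Choose rationals $b_j>a_j+d_j\eta$. Consider the set of $\varepsilon$ for which some flat box in $B(x,2\varepsilon^\eta)$ has $|\det\varphi_j'(0)|\ge\varepsilon^{b_j}$ for all $j$. By Lemma 4, this set accumulates at zero. By S1 it is semialgebraic, so it contains all small $\varepsilon$.

By (3), the image of such a box is an $\varepsilon$-rectangle, and it lies in $B(x,\varepsilon^{\eta/2})$. The Jacobian determinant of $\varphi_j$ has magnitude at least $\varepsilon^{b_j}/2$ throughout the cube. By Bézout's theorem, $\varphi_j$ is at most $r^{d_j}$-to-one there. Its image therefore has volume at least $c\varepsilon^{b_j}$. Hence
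$$
\limsup_{\varepsilon\to0}\Lambda_{\eta/2}/L\le\liminf_{\varepsilon\to0}\Lambda_\eta/L+d\eta .
$$
Now let $\eta\to0$. ∎

*Proof of Theorem 1:* By Lemma 8, $\kappa$ can be computed on $U$ along any sequence $\varepsilon\to0$. In particular it is measurable. Divide the bounds of Theorems 3 and 7 by $L$, apply Fatou's lemma in both directions to the bounded functions $\Lambda_\eta/L$, and let $\eta\to0$. Since $R\le R^{(1)}$, both limits follow.

For the last assertion take $\eta=4/(T-1)$. The protocol of Theorem 7 then has $T$ rounds. By Theorem 3, its rate is at most $R(\varepsilon^2)+(3d\eta+o(1))L$. ∎

## IV. Two Encoders

From now on all prices equal one, so $R$ is the sum rate.

**Theorem 9.** *Let $n=2$ and $k=1$. Then $\kappa(x)\ge\operatorname{rank}\mathcal H_g(x)$ for all $x\in U$. Equality holds if the ranks of $\mathcal H_g$, $g_1$, and $g_2$ are constant near $x$. In particular, if IF1 and IF2 hold and $g$ is real-analytic on $U$, then*
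$$
R(D)=\big(\mathbf E[\operatorname{rank}\mathcal H_g(X)]+o(1)\big)\,\tfrac12\log(1/D).
$$

*Proof:* Put $\rho=\operatorname{rank}\mathcal H_g(x)$.

*Lower bound.* Assume $\rho\ge1$. Let $P$ be the Taylor polynomial at $x$, and let $A\subset B(x,\Delta)$ be an $\varepsilon$-rectangle. Take $\varphi$ from Lemma 4 and put $J_j=\operatorname{diag}(\varphi_j'(0),1)$. The polynomial $P\circ\varphi$ has bounded degree and oscillation $O(\varepsilon)$, so its derivatives at zero are $O(\varepsilon)$. By the chain rule,
$$
J_1^{\mathsf T}\,\mathcal H_P(\varphi(0))\,J_2=\mathcal H_{P\circ\varphi}(0)=O(\varepsilon).
$$
Take $\rho$th exterior powers. As $\varepsilon\to0$, the middle matrix tends to $\mathcal H_g(x)$, so its $\rho$th exterior power has norm bounded away from zero. All singular values of $J_j$ are at most one, so the least singular value of its $\rho$th exterior power is at least $|\det J_j|$.

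It follows that $|\det J_1\det J_2|=O(\varepsilon^\rho)$, and hence $\operatorname{vol}A=O(\Delta^{-d}\varepsilon^\rho)$. Thus $\kappa(x)\ge\rho$.

*Upper bound.* If both gradients vanish near $x$, then $g$ is locally constant and $\kappa(x)=0$. If exactly one vanishes near $x$, then $\rho=1$ and $g$ depends locally on one encoder. A slab between its level sets gives a rectangle of volume at least $c\Delta^d\varepsilon$.

Suppose neither gradient vanishes. Let $E_j=g_j^\perp\subset\mathbb R^{d_j}$ and $E=E_1\oplus E_2$. Row and column operations in (1) show that the bilinear form $g_{12}$ has rank $\rho-2$ on $E_1\times E_2$. Let $Z_j\subset E_j$ be its left and right kernels, so that $\dim Z_j=d_j-\rho+1$. Put $Z=Z_1\oplus Z_2$.

For vector fields $\xi,\zeta$ in $E$, differentiating $g_j\cdot\xi_j=g_j\cdot\zeta_j=0$ gives
$$
g_1\cdot[\xi,\zeta]_1=-g_2\cdot[\xi,\zeta]_2=\xi_1^{\mathsf T}g_{12}\zeta_2-\zeta_1^{\mathsf T}g_{12}\xi_2 .
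$$
So a field $\xi$ in $E$ belongs to $Z$ exactly when $[\xi,E]\subset E$. By the Jacobi identity, $Z$ is closed under brackets. The Frobenius theorem gives an integral manifold of $Z$ through $x$.

The two coordinate projections of this manifold have constant ranks $\dim Z_j$, so their images are locally manifolds $M_j$ of those dimensions. Counting dimensions, the integral manifold coincides near $x$ with $M_1\times M_2$. The function $g$ is constant on it.

The derivative of $g_2$ along $\xi_1\in Z_1$ is $g_{12}^{\mathsf T}\xi_1$. This annihilates $E_2$, so it is a multiple of $g_2$. Consequently, at $(y_1,y_2)\in M_1\times M_2$ the hyperplane $E_2$ depends only on $y_2$. Likewise $E_1$ depends only on $y_1$. For $\eta<1/2$ we may therefore define
$$
A_j=\{y+\xi+\zeta:\ y\in M_j,\ |y-x_j|\le\Delta/2,\ \xi\in E_j(y),\ |\xi|\le c\sqrt\varepsilon,\ |\zeta|\le c\varepsilon\}.
$$
Taylor expansion at $(y_1,y_2)$ shows that, for small $c$, the set $A_1\times A_2$ is an $\varepsilon$-rectangle in $B(x,\Delta)$.

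The normal space of $M_j$ is the orthogonal sum of a $(\rho-2)$-dimensional subspace of $E_j$ and the line spanned by $g_j$. Tubular coordinates give $\operatorname{vol}A_j\ge c'\Delta^{d_j}\varepsilon^{(\rho-2)/2}\varepsilon$. Hence $\kappa(x)\le\rho$.

For analytic $g$ the three ranks are locally constant almost everywhere, so Theorem 1 gives the last assertion. ∎

## V. Examples

In this section the sources are uniform. We compare with protocols *without chatting*, in which each encoder sends one message that depends only on its own observations.

**Lemma 10.** *Let $k=1$, and let $\psi$ be a vector of orthonormal functions of $X_{-j}=\{X_i\}_{i\ne j}$. Suppose that $G(x_j)=\mathbf E[g(x_j,X_{-j})\psi(X_{-j})]$ satisfies IF1 and has injective derivative almost everywhere. Then without chatting, $R_j\ge(d_j-o(1))L$ at all block lengths.*

*Proof:* Integrate each of the sink's estimates against $\psi$ over the other encoders' observations. The result depends only on the message of encoder $j$. By Bessel's inequality, it estimates $G(X_j)$ with distortion at most $D$.

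Near a point where $G'$ is injective, any set on which $G$ varies by at most $\varepsilon$ has diameter $O(\varepsilon)$. The rectangle exponent of $G$ there is $d_j$. Apply Theorem 1 with one encoder. ∎

**Example 1 (Maximum and median).** Let $d_j=1$ and let $g$ be the maximum or, for odd $n$, the median. Near almost every point $g$ equals one coordinate, so the slope is $1$. Lemma 10 with $\psi=1$ shows that the slope without chatting is $n$. Thus the slope of the designs in [1] is optimal for isolated encoders, and chatting divides it by $n$. □

**Example 2 (Root of a polynomial).** Let $n\ge2$ and $d_j=m$. Let $g(x)$ be the root $z\in(0,1]$ of
$$
z+\sum_{j=1}^n\sum_{i=1}^m x_{j,i}z^i=1 .
$$
The left side has derivative at least one for $z\ge0$. With $z=g(x)$, the constraints $|\sum_i(\tilde x_{j,i}-x_{j,i})z^i|\le\varepsilon/(2n)$ therefore define an $\varepsilon$-rectangle. Conversely, $\partial g/\partial x_{j,1}$ is bounded away from zero, so each side of any $\varepsilon$-rectangle has volume $O(\varepsilon)$. The slope is $n$, whatever the degree.

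For fixed $x_j$, the derivatives $\partial g/\partial x_{j,i}$ equal $z^i$ times a common nonzero factor. They are linearly independent functions of $x_{-j}$. Let $\psi$ be an orthonormal basis of their span. Then $G'$ is nonsingular at that $x_j$, and hence almost everywhere by analyticity. The slope without chatting is $nm$.

For two encoders and equations of this kind, the number of smooth real messages needed for exact computation also grows with the degree, even with interaction [12]. □

**Example 3 (Entry of an inverse).** Let $x_1,x_2$ be $m\times m$ matrices, let $Q=3mI+x_1+x_2$, and let $g=(Q^{-1})_{11}$. The symmetric part of $Q$ is positive definite, so $g>0$. Write $u^{\mathsf T}$ and $v$ for the first row and first column of $Q^{-1}$. Then $E_1=E_2=\{\xi:u^{\mathsf T}\xi v=0\}$, and
$$
g_{12}(\xi,\zeta)=u^{\mathsf T}\xi Q^{-1}\zeta v+u^{\mathsf T}\zeta Q^{-1}\xi v .
$$
The map $\xi\mapsto(\xi^{\mathsf T}u,\xi v)$ takes $E_1$ onto $v^\perp\times u^\perp$. The pairing of $v^\perp$ with $u^\perp$ by $Q^{-1}$ is nondegenerate because $u^{\mathsf T}Qv=g\ne0$. So $g_{12}$ has rank $2m-2$ on $E_1\times E_2$. By Theorem 9 the slope is exactly $2m$, in contrast with the $\Omega(m^2)$ real messages required in the model of [13]. □

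**Example 4 (A fractional slope).** Let two encoders observe $(a,q,s)$ and $(b,\tilde q,\tilde s)$, where $a,b,s,\tilde s\in[0,1]^2$ and $q,\tilde q\in[0,1]$. Write $w=a\wedge b=a_1b_2-a_2b_1$, and set
$$
g=\Gamma+s+\tilde s,\qquad \Gamma=(q+w)\,b+(\tilde q+w)\,a .
$$
We show that $\kappa=20/3$ at every interior point.

The identity $(a\wedge b)y=(y\wedge b)a+(a\wedge y)b$ holds for all $y\in\mathbb R^2$. It shows that moving the origin changes $\Gamma$ only by terms depending on one encoder and by shears $q\mapsto q+\ell(a)$, $\tilde q\mapsto\tilde q+\tilde\ell(b)$ with $\ell,\tilde\ell$ linear. The one-encoder terms can be absorbed into $s$ and $\tilde s$. These changes preserve volume and product structure, so any point may serve as the origin.

Taking $|a|,|b|\le c\varepsilon^{1/3}$, $|q|,|\tilde q|\le c\varepsilon^{2/3}$, and $|s|,|\tilde s|\le c\varepsilon$ gives $\kappa\le20/3$.

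Conversely, place the origin in an arbitrary $\varepsilon$-rectangle. The double difference $g(x_1,x_2)-g(x_1,0)-g(0,x_2)+g(0,0)$ equals $\Gamma$, so $\|\Gamma\|\le2\varepsilon$ on the rectangle. Let $\sigma$ and $\tau$ be the largest values of $\|a\|$ and $\|b\|$. The fibers in $s$ and in $\tilde s$ have area $O(\varepsilon^2)$. Given $a$, the variable $q$ lies in an interval of length $O(\varepsilon/\tau)$. Given $b$, the variable $\tilde q$ lies in one of length $O(\varepsilon/\sigma)$.

Fix $(a,q)$ with $\|a\|=\sigma$. Since $a\wedge\Gamma=w(q+w)=O(\varepsilon\sigma)$, the values of $w$ occupy length $O(\sqrt{\varepsilon\sigma})$. The possible $b$ therefore occupy area $O(\tau\sqrt{\varepsilon/\sigma})$, and also area $O(\tau^2)$. The symmetric bounds hold for $a$. Altogether the volume is
$$
O\big(\varepsilon^6\min\{\varepsilon/\sqrt{\sigma\tau},\ \sigma\tau\}\big)=O(\varepsilon^{20/3}).
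$$
So for vector-valued functions, $\kappa$ is not in general the rank of a matrix. □

## VI. The Number of Rounds

The protocol of Section III uses more rounds as it approaches the optimal slope. This cannot be avoided. Let $X_1=(a,b)$ and $X_2=(c,e)$ be independent and uniform on $[0,1]^2$, and let
$$
g=\frac{b+e}{1+a+c}. \tag{6}
$$
The value $z=g$ solves $b-az=(1+c)z-e$. The argument of Example 2 shows that the optimal slope is $2$.

**Theorem 11.** *For the function (6), every protocol of any block length that consists of $T$ alternating messages and has distortion at most $\varepsilon^2$ satisfies*
$$
R_1+R_2\ge(2+7^{1-T})\log(1/\varepsilon)-C_T,
$$
*where $C_T$ depends only on $T$.*

*Proof:* See Appendix C. ∎

## VII. Summary

With unrestricted chatting, the high-resolution slope of functional source coding is the expected rectangle exponent of the function. Block length one attains it. For two encoders and a real-valued piecewise analytic function, it is the expected rank of the bordered mixed Hessian.

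The results have three limits.

1. They determine the leading term of the rate. The lower-order terms, which [1] computes for isolated companding quantizers, remain open for interactive protocols.
2. Achievability uses broadcast. On a network of private links, only the converse carries over directly.
3. For (6), the excess slope with $T$ messages lies between $7^{1-T}$ and $O(1/T)$. Its exact order is not determined.

## Appendix A: Proof of Lemma 2

Consider the polynomials of degree at most $r$ in $x_j$, restricted to the support of $\mu_j$. Let $e_j(x_j)$ be a vector listing an $L^2(\mu_j)$-orthonormal basis of this space. It has at most $m=\binom{d+r}{r}$ entries. Since $\int\|e_j\|^2d\mu_j\le m$, we have $\|e_j\|\le\beta:=\sqrt{m/\theta}$ on a subset of the support with measure at least $1-\theta$.

On the product of the supports, $P-z$ is a linear function of $e_1\otimes\cdots\otimes e_n$. By Parseval's identity, this linear function has norm at most $2\varepsilon/\sqrt\theta$.

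Partition the ball of radius $\beta$ into at most $M$ Borel pieces of diameter at most $\sqrt\theta/(4n\beta^{n-1})$. Take their preimages under $e_j$ within the support. On a product of such preimages, changing one factor at a time shows that the tensor varies by at most $\sqrt\theta/4$. Hence $P$ varies by at most $\varepsilon/2$. ∎

## Appendix B: Proof of Lemma 4

*Semialgebraic sides.* Fix $z\in P(A)$. As $(y_2,\ldots,y_n)$ ranges over $A_2\times\cdots\times A_n$, the components of $P(\cdot,y_2,\ldots,y_n)-z$ form a compact family of polynomials in the first block of variables. From this family, choose a basis $q_1,\ldots,q_l$ of its span whose determinant has maximal magnitude. Here $l=O(1)$. By Cramer's rule, each member of the family is a combination of the $q_i$ with coefficients in $[-1,1]$.

Replace $A_1$ by its superset
$$
\{y_1:\ |y_1-x_1|\le\Delta,\ |q_i(y_1)|\le2\varepsilon\text{ for all }i\}.
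$$
On the enlarged rectangle, $P-z=O(\varepsilon)$. Repeat for $j=2,\ldots,n$, using the current bound in place of $2\varepsilon$. We may now assume that each $A_j$ is compact and semialgebraic of bounded complexity, lies within $\Delta$ of $x_j$, and that $P-z=O(\varepsilon)$ on the product.

*Polynomial parametrization.* By S2 and the area formula, some chart $\psi_j$ of $A_j$ has Jacobian determinant of magnitude at least $c\operatorname{vol}A_j$ at an interior point. Take a closed cube of side $\Delta$ inside $(0,1)^{d_j}$ with that point as a corner. On this cube, $\psi_j$ differs from its Taylor polynomial of degree $r$ at that point by $O(\Delta^{r+1})=o(\varepsilon)$.

Rescale the cube to $[-1,1]^{d_j}$ and call the resulting polynomial $\tilde\varphi_j$. Then $\tilde\varphi$ has image in $B(x,2\Delta)$, and
$$
P\circ\tilde\varphi-z=O(\varepsilon),\qquad \sup|\det\tilde\varphi_j'|\ge c\Delta^{d_j}\operatorname{vol}A_j .
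$$

*Control of the minors.* Normalize each minor of $\tilde\varphi_j'$ that is not identically zero to have supremum norm one on the cube. There are $O(1)$ such minors, of bounded degree. A product of nonzero polynomials cannot vanish identically on $[-\frac12,\frac12]^{d_j}$. By compactness of the set of normalized tuples, the product has magnitude at least $c$ at some point $u_j^*$ of that smaller cube. Each factor then has magnitude at least $c$ at $u_j^*$.

Norms on polynomials of bounded degree are equivalent. Thus the normalized minors have gradients $O(1)$, and $P\circ\tilde\varphi$ has derivative $O(\varepsilon)$. For a sufficiently small constant $c_0>0$, the maps $\varphi_j(u)=\tilde\varphi_j(u_j^*+c_0u)$ therefore form a flat box with the required determinants. ∎

## Appendix C: Proof of Theorem 11

For each sample let $z=g$ and $v=b-az=(1+c)z-e$. Let $V$ be the block of pairs $(z,v)$. In this appendix $X_1$ and $X_2$ denote whole blocks, and implied constants depend only on $T$.

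Let $\Pi_t$ consist of the first $t$ messages. Put $I_t=H(\Pi_t)$ and $J_t=H(\Pi_t\mid V)$. Given $\Pi_t$, the two blocks are independent.

*The transcript locates $V$.* For an estimate $\hat z$, put $v_1=b-a\hat z$ and $v_2=(1+c)\hat z-e$. These are independent given $\Pi_T$, and $|v_1-v_2|\le3|z-\hat z|$. Hence $\mathbf E[\operatorname{var}(v_1\mid\Pi_T)]\le9\,\mathbf E[(z-\hat z)^2]$. Since $|v-v_1|\le|z-\hat z|$, the transcript gives an estimate of $v$ with average distortion at most $16\varepsilon^2$.

The pair $(z,v)$ has bounded density. The Gaussian bound on differential entropy therefore gives
$$
I_T-J_T=I(V;\Pi_T)\ge2NL-O(N). \tag{7}
$$

*The effect of one message.* Suppose encoder 1 sends message $t+1$, denoted $M$. The other case is symmetric after replacing $v$ by $z-v$. Given $\Pi_t$, draw a copy $\tilde X_2$ of $X_2$ independently of $(X_1,X_2)$. Use tildes for quantities computed from $(X_1,\tilde X_2)$.

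The triples $(M,V,\Pi_t)$ and $(M,\tilde V,\Pi_t)$ have the same law, so
$$
H(M\mid\Pi_t)\ge I(M;V,\tilde V\mid\Pi_t)\ge2I(M;V\mid\Pi_t)-I(V;\tilde V\mid\Pi_t).
$$
Rearranging gives
$$
I_{t+1}-I_t\le2(J_{t+1}-J_t)+I(V;\tilde V\mid\Pi_t). \tag{8}
$$

To bound the last term, note that both $h(X_j\mid\Pi_t)$ are nonpositive and that their sum is $-I_t$. Thus $h(X_1,X_2,\tilde X_2\mid\Pi_t)\ge-2I_t$.

Let $\Sigma=\sum_\nu\mathbf E\log|z(\nu)-\tilde z(\nu)|$. The function $|z-\tilde z|^{-1/2}$ is integrable on $[0,1]^6$ because $\partial z/\partial e\ge1/3$. Gibbs' inequality, applied with the product density proportional to this function, gives
$$
-2I_t\le\tfrac12\Sigma+O(N).
$$

For each sample, the map $(a,b,c,e,\tilde c,\tilde e)\mapsto(z,v,\tilde z,\tilde v,c,\tilde c)$ is injective where $z\ne\tilde z$. Its Jacobian determinant has magnitude
$$
\frac{|z-\tilde z|}{(1+a+c)(1+a+\tilde c)}\ge\frac{|z-\tilde z|}{9}.
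$$
The blocks of $c$ and $\tilde c$ have nonpositive joint differential entropy. It follows that
$$
h(V,\tilde V\mid\Pi_t)\ge-2I_t+\Sigma-O(N)\ge-6I_t-O(N).
$$
The entries of $V$ and $\tilde V$ are bounded, so $I(V;\tilde V\mid\Pi_t)\le6I_t+O(N)$.

Substituting in (8) yields $I_{t+1}\le7I_t+2(J_{t+1}-J_t)+O(N)$. The increments of $J_t$ are nonnegative and $I_0=J_0=0$, so $I_T\le2\cdot7^{T-1}J_T+O(N)$. By (7), $I_T\ge2NL-O(N)$, and therefore $J_T\ge7^{1-T}NL-O(N)$. A second use of (7) gives
$$
N(R_1+R_2)\ge I_T\ge(2+7^{1-T})NL-O(N).\qquad∎
$$
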